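\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vr}[1]{\mathbf{#1}}
\newcommand{\const}[1]{\overline{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\vass}{\textsc{vass}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\reach}[1]{$#1$-\textsc{vass}-\textsc{Reach}}
\newcommand{\para}[1]{\paragraph{#1.}}

\title{Reachability in Symmetric VASS by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kami\'nski and Lasota showed that reachability is \pspace-complete for vector addition
systems with states (\vass) whose transitions are closed under all permutations of counters.
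This holds in every dimension $d\geq 2$, and also when $d$ belongs to the input.
We give a short and elementary proof.
Among all runs between two configurations, take one with the least sum of squares of counter values.
One pigeonhole lemma, used twice, bounds this run:
if two counters were far apart we could swap their roles on two segments,
and if all counters were large we could delete two segments.
We also shorten the proof of the corresponding result for alternating groups.
\end{abstract}

\section{Introduction}

A vector addition system with states (\vass) is a finite automaton with nonnegative counters,
which can be increased and decreased but not tested for zero.
The model is equivalent to Petri nets.
Its \emph{reachability problem}, whether one given configuration leads to another,
has been known to be decidable since the work of Mayr~\cite{Mayr} and Kosaraju~\cite{Kosaraju}.
The problem is Ackermann-complete, by the upper bound of~\cite{LS}
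and the lower bounds of~\cite{CO,Leroux}.

\para{Symmetric \vass}
Kami\'nski and Lasota~\cite{KL} introduced $G$-\vass, whose transitions are closed under a group $G$
of permutations of the $d$ counters.
Their main theorem says that for the symmetric group $S_d$, $d\geq 2$, reachability is only
\pspace-complete, with an upper bound that is uniform in $d$ \cite[Thm.~9]{KL}.
They prove the same for the alternating group $A_d$, $d\geq 3$ \cite[Thm.~16]{KL}.
The line of research has since been extended to stateless systems~\cite{KL3}
and to machines with zero tests~\cite{JKKL}.

The upper bound of~\cite{KL} has four parts:
a procedure for reachability over the integers, based on an integer Carath\'eodory theorem;
a lemma that lifts integer runs to proper runs in pumpable \vass;
a proof that the group is \emph{fair}, meaning that one large counter can be traded for $d$ large counters;
and an algorithm that removes strongly connected components until the \vass becomes pumpable.

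\para{Contribution}
We prove the main theorem, including its uniformity in $d$, with none of these four parts.
The upper bound rests on one pigeonhole lemma about sequences of integers (Lemma~\ref{lem:hill}).
It finds on a high hill an ascent and a descent of exactly the same height.
We apply it twice to a run with the least sum of squares of counter values.
Applied to the difference of two counters, it gives two segments that can be \emph{reflected},
so the counters stay close to each other.
Applied to the smallest counter, it gives two segments that can be \emph{deleted},
so the counters stay small.
The only outside result used for this upper bound is Savitch's theorem.

For completeness we also prove the lower bound, and the theorem for alternating groups.
The latter needs a separate argument, since $A_d$ contains no transposition.
That argument keeps the plan of~\cite{KL}, but shortens it,
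and is not needed for the main theorem.

\para{Earlier work}
The closest result is the balancing lemma \cite[Lem.~11]{KL}, proved there in order to study wreath products.
A special case of it is our Lemma~\ref{lem:reflect}, with a cubic bound in place of a quadratic one.
It yields an exponential reduction from $S_d$-\vass to one-counter systems \cite[Thm.~12]{KL}.
Combined with known bounds for such systems, this gives a second route to the \pspace bound,
although \cite{KL} does not take it.
The idea of first balancing a run and then treating it as a one-counter run is thus due to~\cite{KL}.

What is new here is the way of balancing.
The proof of \cite[Lem.~11]{KL} swaps scattered steps, selected by a counting argument so that their effects cancel.
It reserves a margin to keep the counters nonnegative,
and it shows termination by comparing the two modified counters with every third one.
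When whole segments are swapped, the effects telescope,
and the new counter values lie between the old ones, so no margin is needed.
Most importantly, the segments come from the very lemma that the one-counter stage needs anyway.
That lemma is a form of the classical hill-cutting argument,
usually attributed to Valiant and Paterson~\cite{VP} (see~\cite{CCHPW} for sharp bounds).
Swapping on a segment is modelled on the reflection principle for random walks \cite[Ch.~III]{Feller}.

\para{Overview}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:lower} gives the lower bound.
Section~\ref{sec:hills} contains the pigeonhole lemma,
from which Section~\ref{sec:sym} derives the main theorem.
Alternating groups are treated in Section~\ref{sec:alt}, and Section~\ref{sec:final} closes with a few remarks.

\section{Symmetric \vass}\label{sec:prelim}

We write $[d]=\{1,\ldots,d\}$.
A vector $\vr v\in\Z^d$ has coordinates $\vr v(i)$, $i\in[d]$, and \emph{norm} $\norm{\vr v}=\max_i|\vr v(i)|$.
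Vectors are compared coordinatewise.
The $i$th unit vector is $\vr e_i$, and $\const m$ stands for $(m,\ldots,m)$.

\para{Runs}
A $d$-dimensional \vass $\V=(Q,T)$ has finitely many states $Q$ and finitely many transitions
$T\subseteq Q\times\Z^d\times Q$.
The vector of a transition is its \emph{effect}.
A \emph{$\Z$-run} is a sequence
\begin{equation}\label{eq:run}
\pi \ = \ q_0(\vr x_0)\longrightarrow q_1(\vr x_1)\longrightarrow\cdots\longrightarrow q_n(\vr x_n)
\end{equation}
with $\vr x_k\in\Z^d$ and $(q_{k-1},\vr x_k-\vr x_{k-1},q_k)\in T$ for $k\in[n]$.
It is a \emph{run} if every $q_k(\vr x_k)$ is a \emph{configuration}, that is, $\vr x_k\in\N^d$.
The norm of a run is the largest norm of its vectors.
The indices $0,\ldots,n$ are called \emph{positions},
and $\pi[a,b]$ is the \emph{segment} between positions $a$ and $b$.

\para{Symmetry}
A permutation $\sigma$ of $[d]$ acts on vectors by $\sigma(\vr v)(\sigma(i))=\vr v(i)$.
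For $G\leq S_d$, a \emph{$G$-\vass} is a \vass in which $(p,\vr v,q)\in T$ implies $(p,\sigma(\vr v),q)\in T$
for all $\sigma\in G$.
To \emph{apply} $\sigma\in G$ to a segment of a run means to replace each effect $\vr v$ in this segment
by $\sigma(\vr v)$, and to recompute the vectors from the unchanged source of the run.
Inside the segment, counter $\sigma(i)$ then receives the updates that counter $i$ received before.
The result is always a $\Z$-run through the same states.

\para{Reachability problem}
An instance of \reach{G} consists of a $G$-\vass and configurations $s,t$,
and the question is whether there is a run from $s$ to $t$.
As in~\cite{KL}, numbers are written in binary,
and $T$ is given by a set $\widetilde T$ containing one transition of each $G$-orbit.
Throughout, $N\geq 1$ is the least positive integer that bounds the norms of all effects
and of the vectors of $s$ and $t$.
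We call a quantity \emph{exponential} if it is at most $2^{P(\text{input size})}$,
for a polynomial $P$ that does not depend on the instance or on $d$.

\begin{lemma}\label{lem:guess}
Let $G$ range over symmetric groups, or over alternating groups.
If every positive instance of \reach{G} has a run from $s$ to $t$ of exponential norm,
then the problem is in \pspace, even with $d$ as a part of the input.
\end{lemma}

\begin{proof}
Guess the run step by step, storing only the current configuration, which takes polynomially many bits.
A step is guessed as an element of $\widetilde T$ together with a permutation from $G$.
Nondeterminism is removed by Savitch's theorem~\cite{Savitch}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use the theorem of Fearnley and Jurdzi\'nski~\cite{FJ} that the following problem is \pspace-complete:
given a one-dimensional \vass, a bound $M$ and two configurations, all in binary,
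decide whether some run between them keeps the counter in $\{0,\ldots,M\}$.
The reduction below is a variant of \cite[Lem.~3]{KL} that treats increments and decrements alike.

\begin{lemma}\label{lem:hard}
\reach{G} is \pspace-hard for all $d\geq 2$ and $G\leq S_d$.
\end{lemma}

\begin{proof}
We may assume that every effect $z$ of the one-dimensional \vass satisfies $|z|\leq M$.
Put $K=2M+1$ and $\vr u=(1,-1,\ldots,-1)\in\Z^d$.
Encode $p(m)$, for $0\leq m\leq M$, as $p(K+m,M-m,\ldots,M-m)$.
For each transition $(p,z,q)$ create a fresh state $r$ and the orbits of
$(p,(z-K)\vr u,r)$ and $(r,K\vr u,q)$.
From the encoding of $p(m)$, these two transitions lead successively to
\[
r(m+z,\ K+M-m-z,\ \ldots,\ K+M-m-z),\qquad q(K+m+z,\ M-m-z,\ \ldots,\ M-m-z).
\]
So both can be fired exactly when $0\leq m+z\leq M$, and then they produce the encoding of $q(m+z)$.

No other member of the two orbits can be fired at these points.
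Indeed, if $\sigma(1)=1$ then $\sigma(\vr u)=\vr u$.
If $\sigma(1)\neq 1$, the image of the first transition subtracts $K-z>M$ from counter $\sigma(1)$, which holds $M-m$.
The image of the second one subtracts $K>2M$ from counter $1$, which holds $m+z$.
Hence the runs between encodings correspond exactly to the runs bounded by $M$.
\end{proof}

\section{Hills}\label{sec:hills}

The lemma of this section says that a high hill has an ascent $[a,a']$ and a descent $[b',b]$
of equal height (see the solid line in Figure~\ref{fig:hill}).

\begin{lemma}\label{lem:hill}
Let $K,C$ be positive integers.
Let $f_0,\ldots,f_n$ be integers with $f_0,f_n\leq K$ and $|f_k-f_{k-1}|\leq K$ for $k\in[n]$,
and let the positions $0,\ldots,n$ be coloured with at most $C$ colours.
If $f_m>2K^2C^2$ for some $m$, then there are positions $a<a'<b'<b$ and $\delta>0$ such that:
\begin{enumerate}
\item[\rm(H1)] $f_{a'}-f_a=f_{b'}-f_b=\delta$;
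\item[\rm(H2)] $0<f_a\leq f_k$ for $a\leq k\leq a'$, and $0<f_b\leq f_k$ for $b'\leq k\leq b$;
\item[\rm(H3)] $\delta<f_k$ for $a'\leq k\leq b'$;
\item[\rm(H4)] $a$ has the same colour as $a'$, and $b$ has the same colour as $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $2KC^2$ levels $h=K,2K,\ldots,2K^2C^2$.
For each of them let $a_h$ be the last position before $m$, and $b_h$ the first position after $m$,
at which $f$ is at most $h$.
Then
\begin{equation}\label{eq:level}
h-K \ < \ f_{a_h},\,f_{b_h} \ \leq \ h,\qquad\qquad f_k>h \quad\text{for } a_h<k<b_h .
\end{equation}
The difference $f_{a_h}-f_{b_h}$ takes fewer than $2K$ values.
So two levels $h<h'$ agree on this difference, on the colour of $a_h$, and on the colour of $b_h$.
Put $(a,a',b',b)=(a_h,a_{h'},b_{h'},b_h)$.
This gives (H4) and the equality in (H1).
By~\eqref{eq:level} we have $f_{a'}>h'-K\geq h\geq f_a$, so $\delta>0$, and therefore $a<a'<m<b'<b$.
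Condition (H2) follows from~\eqref{eq:level} for $h$.
Finally,~\eqref{eq:level} for $h'$ gives $f_k\geq\min(f_{a'},f_{b'})=\delta+\min(f_a,f_b)>\delta$
whenever $a'\leq k\leq b'$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.85]
\draw[->] (0,0) -- (11.6,0) node[right] {$k$};
\draw[thick] (0,0) -- (1,0.9) -- (2,1.6) -- (2.7,2.2) -- (3.3,1.9) -- (4,2.4) -- (5,3.0)
  -- (5.6,3.3) -- (6.3,2.8) -- (7,2.2) -- (7.7,1.8) -- (8.3,2.0) -- (9,1.4) -- (10,0.7) -- (11,0);
\draw[thick,dashed] (2,1.6) -- (2.7,1.0) -- (3.3,1.3) -- (4,0.8) -- (5,1.4)
  -- (5.6,1.7) -- (6.3,1.2) -- (7,0.6) -- (7.7,1.0) -- (8.3,0.8) -- (9,1.4);
\draw[gray] (2,1.6) -- (4,1.6);
\draw[gray] (7,1.4) -- (9,1.4);
\draw[dotted] (2,1.6) -- (2,0) node[below] {$a\vphantom{b'}$};
\draw[dotted] (4,2.4) -- (4,0) node[below] {$a'\vphantom{b'}$};
\draw[dotted] (7,2.2) -- (7,0) node[below] {$b'$};
\draw[dotted] (9,1.4) -- (9,0) node[below] {$b\vphantom{b'}$};
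\node[right] at (4,2.0) {$\delta$};
\node[left] at (7,1.8) {$\delta$};
\end{tikzpicture}
\caption{A hill (solid), and the result of reflecting its segments $[a,a']$ and $[b',b]$ (dashed).}
\label{fig:hill}
\end{figure}

\section{Symmetric Group}\label{sec:sym}

The \emph{energy} of a run~\eqref{eq:run} is $\sum_{k=0}^n\sum_{i=1}^d\vr x_k(i)^2$.
Consider a positive instance of \reach{S_d}, and fix a run $\pi$ from $s$ to $t$ of least energy,
written as in~\eqref{eq:run}.
We bound first the differences between its counters, and then its smallest counter.

\begin{lemma}[Reflection]\label{lem:reflect}
$\vr x_k(i)-\vr x_k(j)\leq 8N^2$ for all positions $k$ and all $i,j\in[d]$.
\end{lemma}

\begin{proof}
Suppose this fails for $i,j$.
Use Lemma~\ref{lem:hill} for $f_k=\vr x_k(i)-\vr x_k(j)$, with $K=2N$ and $C=1$,
and apply the transposition of $i$ and $j$ to the segments $\pi[a,a']$ and $\pi[b',b]$.
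Transposing the step from position $k-1$ to position $k$ adds $(f_k-f_{k-1})(\vr e_j-\vr e_i)$ to its effect.
These changes telescope, and by (H1) the vector at position $k$ becomes
$\vr x_k+\varepsilon_k(\vr e_j-\vr e_i)$, where
\[
\varepsilon_k=\begin{cases}
f_k-f_a & \text{if } a\leq k\leq a',\\
\delta & \text{if } a'\leq k\leq b',\\
f_k-f_b & \text{if } b'\leq k\leq b,\\
0 & \text{otherwise.}
\end{cases}
\]
In particular the source and the target are unchanged.
For $a\leq k\leq b$, conditions (H2) and (H3) say that $0\leq\varepsilon_k<f_k$.
Thus the new values $\vr x_k(i)-\varepsilon_k$ and $\vr x_k(j)+\varepsilon_k$
lie between $\vr x_k(j)$ and $\vr x_k(i)$, and we have obtained a run.
The sum of squares at position $k$ drops by $2\varepsilon_k(f_k-\varepsilon_k)$,
which is nonnegative, and is positive for $k=a'$.
This contradicts the choice of $\pi$.
\end{proof}

\begin{lemma}[Deletion]\label{lem:delete}
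$\min_i\vr x_k(i)\leq 2N^2C^2$ for all positions $k$, where $C=|Q|\,(8N^2+1)^d$.
\end{lemma}

\begin{proof}
Put $f_k=\min_i\vr x_k(i)$, and colour position $k$ with the pair $(q_k,\ \vr x_k-\const{f_k})$.
By Lemma~\ref{lem:reflect} there are at most $C$ colours.
If the claim fails, use Lemma~\ref{lem:hill} with $K=N$.
By (H1) and (H4),
\[
q_{a'}(\vr x_{a'})=q_a(\vr x_a+\const\delta),\qquad\qquad q_{b'}(\vr x_{b'})=q_b(\vr x_b+\const\delta).
\]
By (H3), subtracting $\const\delta$ from all vectors of $\pi[a',b']$ leaves them nonnegative.
This gives a run from $q_a(\vr x_a)$ to $q_b(\vr x_b)$ of smaller energy than $\pi[a,b]$,
again contradicting the choice of $\pi$.
\end{proof}

\begin{theorem}\label{thm:sym}
\reach{S_d} is \pspace-complete for every $d\geq 2$, and also when $d$ is a part of the input.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:reflect} and~\ref{lem:delete}, the norm of $\pi$ is at most
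\begin{equation}\label{eq:bound}
2N^2C^2+8N^2 \ \leq \ |Q|^2\,(3N)^{4d+2},
\end{equation}
which is exponential.
Lemma~\ref{lem:guess} gives the upper bound, and Lemma~\ref{lem:hard} the lower bound.
\end{proof}

\section{Alternating Group}\label{sec:alt}

In this section $d\geq 3$, and we fix an instance of \reach{A_d}.
We follow the plan of~\cite{KL}: spread one large counter over all counters,
sum the resulting cycle over the group, and use it to lift a $\Z$-run.
The last step goes back to~\cite{Kosaraju}.
The main saving is in spreading.
The proof of \cite[Lem.~15]{KL} applies a 3-cycle to a suffix to obtain a second large counter,
and then continues with a different construction.
With the right choice of suffix, the first move suffices throughout.
Furthermore, a pigeonhole argument on states replaces the removal of strongly connected components.

\para{Spreading}
The \emph{mass} of a configuration is the sum of its counters.
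A run is \emph{rising} if its last configuration has the largest mass.
Applying permutations to segments does not change the mass at any position.
Put $\lambda=2d+3$.

\begin{lemma}\label{lem:spread}
Let $\pi$ be a rising run from $p(\vr x)$ to $q(\vr y)$, let $L\geq\max(N,\norm{\vr x})$, and let $1\leq\ell<d$.
If $\ell$ coordinates of $\vr y$ are at least $\lambda L$, then applying some $\sigma\in A_d$ to some suffix of $\pi$
gives a run that ends with $\ell+1$ counters at least $L$.
\end{lemma}

\begin{proof}
Write $\pi$ as in~\eqref{eq:run}.
Let $a$ be the last position such that $\vr y(i)-\vr x_a(i)\geq L$ for some $i$, and fix this $i$.
Such a position exists since $0$ is one, and clearly $a<n$.
For $k>a$ we have $\vr x_k\geq\vr y-\const L$, and so $\vr x_a\geq\vr y-\const{2L}$.
As $\pi$ is rising, the last inequality implies $\vr x_a\leq\vr y+\const{2(d-1)L}$.
Therefore, along the suffix $\pi[a,n]$:
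\begin{enumerate}
\item[(a)] counter $i$ never falls below its initial value, and it gains at least $L$ in total;
\item[(b)] no counter falls more than $2dL$ below its initial value.
\end{enumerate}
Call a counter \emph{rich} if its value in $\vr x_a$ is at least $(2d+1)L$.
There are at least $\ell$ rich counters, since $\vr x_a\geq\vr y-\const{2L}$.
By (b), they remain at least $L$ whichever permutation is applied to the suffix.
So the identity works if all counters are rich, and by (a) also if $i$ is not rich.

Otherwise let $j$ be a counter with the least value in $\vr x_a$.
It is not rich, so $j\neq i$.
Choose any third counter $j'$, and apply to the suffix the 3-cycle $i\mapsto j\mapsto j'\mapsto i$.
Counter $j$ receives the updates of $i$, so by (a) it stays nonnegative and ends at least $L$.
Counter $j'$ receives the updates of $j$, and stays nonnegative because $\vr x_a(j')\geq\vr x_a(j)$.
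Counter $i$ is rich, and the remaining counters are not affected.
We get a run at whose end $j$ and all rich counters are at least $L$.
\end{proof}

\para{Pumping}
Put $D=3d\lambda^{d-1}$ and $H=dND^{|Q|}$. Both numbers are exponential.

\begin{lemma}\label{lem:pump}
Suppose that a run from $s$ exceeds mass $H$.
Then, before it does so for the first time, it visits a configuration $q(\vr x)$
from which there is a run to $q(\vr x+\const u)$, for some $u\geq 1$, with all masses at most $d!\,H$.
\end{lemma}

\begin{proof}
For $r=0,\ldots,|Q|$, consider the first position at which the mass exceeds $h_r=dND^r$.
The mass there is at most $h_r+dN\leq 2h_r$, so these positions are distinct.
Two of them, for some $r<r'$, carry the same state $q$.
The segment between them is rising.
It starts in a configuration $q(\vr x)$ with $\norm{\vr x}\leq 2h_r$,
and it ends with some counter at least $h_{r'}/d\geq\lambda^{d-1}\cdot 3h_r$.
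Use Lemma~\ref{lem:spread} for $\ell=1,\ldots,d-1$ in turn, with $L=\lambda^{d-1-\ell}\cdot 3h_r$.
We obtain a run $\alpha$ from $q(\vr x)$ to some $q(\vr y)$ with $\vr y\geq\const{3h_r}$,
whose masses are at most $2H$.

Every coordinate of $\vr y$ exceeds every coordinate of $\vr x$.
Hence, for each $\sigma\in A_d$, the image of $\alpha$ under $\sigma$ increases all counters,
and can be executed from every $q(\vr z)$ with $\vr z\geq\vr y$, as then $\vr z\geq\sigma(\vr x)$.
Execute $\alpha$, followed by its images under all other elements of $A_d$.
The total effect $\sum_{\sigma\in A_d}\sigma(\vr y-\vr x)$ is positive and $A_d$-invariant.
As $A_d$ is transitive, it is a constant vector.
The masses are at most $|A_d|\cdot 2H=d!\,H$.
\end{proof}

\para{Short $\Z$-runs}
As in~\cite{Rackoff}, we shorten $\Z$-runs using small solutions of linear systems.
We need the bound of Papadimitriou~\cite{Papadimitriou}:
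if a system of $m$ linear equations in $n$ unknowns,
whose coefficients and right-hand sides are integers of absolute value at most $a$,
has a solution in $\N^n$, then it has one with all entries at most $n(ma)^{2m+1}$.

\begin{lemma}\label{lem:zrun}
If a run leads from $q(\vr x)$ to $q'(\vr x')$, and $\norm{\vr x},\norm{\vr x'}\leq H$,
then so does a $\Z$-run of exponential length.
\end{lemma}

\begin{proof}
Let $U$ be the set of transitions used by the run, so $|U|\leq d!\,|\widetilde T|$.
Their multiplicities form a positive solution of the following $|Q|+d$ equations.
For each state $p$, the number of entries to $p$ minus the number of exits from $p$ is $[p=q']-[p=q]$,
where a bracket is $1$ if the equality holds and $0$ otherwise.
Moreover, the total effect is $\vr x'-\vr x$.
Write each unknown as $1$ plus a nonnegative unknown.
The numbers in the resulting system have absolute value at most $H+N|U|$,
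so the bound above yields a positive solution of the original system with exponential sum.
This solution uses the same connected set $U$ of transitions.
By Euler's theorem, they can be arranged, with the new multiplicities, into a path from $q$ to $q'$.
\end{proof}

\begin{theorem}\label{thm:alt}
\reach{A_d} is \pspace-complete for every $d\geq 3$, and also when $d$ is a part of the input.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:guess} and~\ref{lem:hard}, it suffices to turn a run $\pi$ from $s$ to $t$
into one of exponential norm.
We may assume that $\pi$ exceeds mass $H$.
Use Lemma~\ref{lem:pump} for $\pi$, and for $\pi$ read backwards,
which is a run from $t$ in the $A_d$-\vass with all transitions reversed.
This splits $\pi$ as
\[
s\longrightarrow^* q(\vr x)\longrightarrow^* q'(\vr x')\longrightarrow^* t,
\]
with all masses in the two outer parts at most $H$.
It also provides a run $\beta$ from $q(\vr x)$ to $q(\vr x+\const u)$
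and a run $\beta'$ from $q'(\vr x'+\const{u'})$ to $q'(\vr x')$, both of norm at most $d!\,H$, with $u,u'\geq 1$.
Lemma~\ref{lem:zrun} provides a $\Z$-run $\gamma$ from $q(\vr x)$ to $q'(\vr x')$ of exponential length $g$.

Replace the middle part of $\pi$ by $Ngu'$ copies of $\beta$, then $\gamma$, then $Ngu$ copies of $\beta'$.
The copies of $\beta$ raise every counter by $Nguu'\geq Ng$, which is enough to execute $\gamma$.
The copies of $\beta'$ lower every counter by the same amount.
The result is a run from $s$ to $t$ of norm at most $Nguu'+Ng+d!\,H$.
This is exponential, since $u,u'\leq d!\,H$.
\end{proof}

\section{Final Remarks}\label{sec:final}

The proof for symmetric groups uses symmetry once, in Lemma~\ref{lem:reflect}, and only through one transposition.
So in any $G$-\vass, a run of least energy keeps counters $i$ and $j$ within $8N^2$ of each other
whenever $G$ contains the transposition of $i$ and $j$.
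This reproves the balancing lemma \cite[Lem.~11]{KL} for all the wreath products $S_d\wr G$ considered there.
Also, the bound~\eqref{eq:bound} is polynomial in $|Q|$ and $N$ for fixed $d$,
so under unary encoding the procedure of Lemma~\ref{lem:guess} puts \reach{S_d} in \textsc{NL}.

For alternating groups, our argument constructs a bounded run but says nothing about runs of least energy.
Do those have exponential norm as well, and is there an equally direct reason for it?

\begin{thebibliography}{99}

\bibitem{CCHPW}
D.~Chistikov, W.~Czerwi\'nski, P.~Hofman, M.~Pilipczuk, M.~Wehar,
Shortest paths in one-counter systems,
Log. Methods Comput. Sci. 15(1) (2019) 19:1--19:28.

\bibitem{CO}
W.~Czerwi\'nski, {\L}.~Orlikowski,
Reachability in vector addition systems is Ackermann-complete,
in: Proc. FOCS 2021, pp.~1229--1240.

\bibitem{FJ}
J.~Fearnley, M.~Jurdzi\'nski,
Reachability in two-clock timed automata is PSPACE-complete,
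Inf. Comput. 243 (2015) 26--36.

\bibitem{Feller}
W.~Feller,
An Introduction to Probability Theory and Its Applications, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{JKKL}
K.~Jaros, {\L}.~Kami\'nski, M.~K\k{a}dzio{\l}ka, S.~Lasota,
Symmetric two-counter machines, arXiv:2610.23495, 2026.

\bibitem{KL}
{\L}.~Kami\'nski, S.~Lasota,
Reachability in symmetric VASS,
in: Proc. MFCS 2025, LIPIcs 345, pp.~60:1--60:17.
Statement numbers refer to the extended version, arXiv:2506.23578.

\bibitem{KL3}
{\L}.~Kami\'nski, S.~Lasota,
Reachability in 3-VAS, arXiv:2608.04786, 2026.

\bibitem{Kosaraju}
S.~R.~Kosaraju,
Decidability of reachability in vector addition systems,
in: Proc. STOC 1982, pp.~267--281.

\bibitem{Leroux}
J.~Leroux,
The reachability problem for Petri nets is not primitive recursive,
in: Proc. FOCS 2021, pp.~1241--1252.

\bibitem{LS}
J.~Leroux, S.~Schmitz,
Reachability in vector addition systems is primitive-recursive in fixed dimension,
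in: Proc. LICS 2019, pp.~1--13.

\bibitem{Mayr}
E.~W.~Mayr,
An algorithm for the general Petri net reachability problem,
in: Proc. STOC 1981, pp.~238--246.

\bibitem{Papadimitriou}
C.~H.~Papadimitriou,
On the complexity of integer programming,
J. ACM 28(4) (1981) 765--768.

\bibitem{Rackoff}
C.~Rackoff,
The covering and boundedness problems for vector addition systems,
Theor. Comput. Sci. 6 (1978) 223--231.

\bibitem{Savitch}
W.~J.~Savitch,
Relationships between nondeterministic and deterministic tape complexities,
J. Comput. Syst. Sci. 4(2) (1970) 177--192.

\bibitem{VP}
L.~G.~Valiant, M.~S.~Paterson,
Deterministic one-counter automata,
J. Comput. Syst. Sci. 10(3) (1975) 340--350.

\end{thebibliography}

\end{document}
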